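\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{axiom}{Axiom}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Optimal transport from the axioms of comonotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the extensions of comonotonicity to risks in three or more goods. We require that a class of comonotonic prospects contain every distribution, be closed under sums, offer no hedging, and vary continuously with the distribution. These axioms mention no cost, no convexity and no reference measure. We show that they hold if and only if the class is obtained by ranking states by priority and applying quadratic optimal transport at each priority level. Under a diversity axiom there is a single level. The class then consists of $\mu$-comonotonic prospects, and $\mu$ is identified up to location and scale. Optimal transport quantiles, on which the multivariate dual theory of choice is built, are thus a consequence of the axioms. The restriction on the number of goods is sharp: we construct a counterexample with two goods.
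\end{abstract}

\maketitle

\noindent{\footnotesize \textbf{JEL subject classification}: D81, C61, D63}

\section*{Introduction}

In \cite{GH}, Alfred Galichon and Marc Henry extended Yaari's dual theory of choice \cite{Yaari} to prospects that pay in several goods. The extension rests on a notion of comonotonicity for random vectors, also developed in \cite{EGH}. One fixes a reference vector $U$ with distribution $\mu$, and calls the prospects $\nabla V(U)$, with $V$ convex, $\mu$-comonotonic. By the theorems of Brenier \cite{Brenier} and McCann \cite{McCann}, each distribution is that of exactly one such prospect, and $\nabla V$ serves as its quantile function. The same construction now underlies vector quantile regression \cite{CCG} and transport-based ranks and quantiles \cite{CGHH,HBCM}. Its weak point is that both optimal transport and the measure $\mu$ are put in by hand. Comonotonicity has other extensions \cite{PS}, and so do quantiles \cite{Hallin}. The closest existing justifications start from an optimization problem. Ekeland, Galichon and Henry \cite{EGH} characterize maximal correlation functionals among coherent risk measures, and Carlier, Dana and Galichon \cite{CDG} obtain a related notion of comonotonicity from Pareto efficiency for the concave order. The dual theory assumes neither convexity nor risk aversion, so these results do not say whether it could have been built on a different notion.

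We address this question by listing four elementary properties of univariate comonotonicity and finding every class of random vectors that has them. With three or more goods, the axioms generate a priority ranking of the states and a reference vector, and the class is given by optimal transport at each priority level (Theorem~\ref{thm:main}). Conversely, every such construction satisfies the axioms, under a regularity condition that is also necessary. A single level gives $\mu$-comonotonicity. A continuum of levels gives, among others, the Gauss mass transport of Bogachev and Kolesnikov \cite{BK}. If no event is systematically extreme, only $\mu$-comonotonicity remains (Theorem~\ref{thm:GH}). This is a converse to Brenier's theorem in which the cost function and the source measure are part of the conclusion.

We then turn to the case of two goods, where the classification fails (Theorem~\ref{thm:plane}). The reason is familiar from projective geometry. The reference vector is recovered from directions between pairs of states by an argument of Desargues type, which needs a third dimension.

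Several steps have antecedents. The recovery of vectors from pairwise directions, and the diversity axiom, are close in spirit to Gilboa and Schmeidler \cite{GS}. Our passage from monotonicity to cyclical monotonicity is related to the theorem of Saks and Yu \cite{SY} on finite-valued maps with convex domain; see also \cite{ABHM,KL}. Here the domain is arbitrary, and continuity in the distribution takes the place of convexity. Our uniqueness proofs adapt the comparison of two stable outcomes used in matching theory \cite{DG}, and our existence proof uses a degenerate limit of optimal transport problems, as in \cite{BK}.

Section~\ref{sec:axioms} states the axioms and Section~\ref{sec:serial} constructs classes that satisfy them. The classification is given in Section~\ref{sec:class}. Section~\ref{sec:plane} treats two goods, and Section~\ref{sec:dual} draws the consequences for the dual theory. A final section concludes. Proofs are collected in the appendix.

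\subsection*{Notation and basic definitions}

States of the world $s,t,r$ belong to a non-atomic probability space $(S,\mathcal F,\PP)$. A \emph{prospect} is a bounded random vector in $\R^d$, defined up to null sets. It is \emph{simple} if it takes finitely many values. ``Almost every'' (a.e.) tuple of states refers to the product measure. The support of a random vector \emph{on an event} $A$ is the support of its distribution conditional on $A$.

A set $\Gamma\subset\R^d\times\R^d$ is \emph{cyclically monotone} if $\sum_{i=1}^k u_i\cdot(x_i-x_{i+1})\geq0$ for all $k\ge2$ and all $(u_i,x_i)\in\Gamma$, where $x_{k+1}=x_1$. It is \emph{monotone} if this holds for $k=2$. A pair of random vectors is monotone on $A$ if its support on $A$ is. We write $\partial V$ for the subdifferential of a convex function $V$, and $h_K(u)=\max_{x\in K}u\cdot x$ for the support function of a compact convex set $K$. By Rockafellar's construction \cite[Theorem 24.8]{Rock}, a cyclically monotone set on which $|x|\leq M$ lies in the graph of $\partial V$ for an $M$-Lipschitz convex $V$ on $\R^d$.

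\section{Axioms of comonotonicity}\label{sec:axioms}

In dimension one, fix a uniform random variable and consider its bounded non-decreasing functions. A family of prospects is comonotonic exactly when it has the joint distribution of a family taken from this class. We isolate four properties of the class and impose them on a set $\C$ of prospects in $\R^d$.

The first allows any prospect to be rearranged into a member of $\C$.

\begin{axiom}[Universality]\label{ax:univ}
Every compactly supported distribution on $\R^d$ is the distribution of a member of $\C$.
\end{axiom}

The second says that a portfolio of comonotonic prospects is comonotonic with them. In terms of quantile functions, it says that they can be added.

\begin{axiom}[Pooling]\label{ax:pool}
If $X,Y\in\C$, then $X+Y\in\C$.
\end{axiom}

The third expresses the behavioral content of comonotonicity. Pooling two members cannot eliminate risk, even conditionally on an event.

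\begin{axiom}[No hedging]\label{ax:hedge}
If $X,Y\in\C$ and $X+Y$ is almost surely constant on an event $A$, then so is $X$.
\end{axiom}

The last asks that the rearrangement be stable.

\begin{axiom}[Continuity]\label{ax:cont}
If $X,X_1,X_2,\dots\in\C$ are uniformly bounded and $X_j\to X$ in distribution, then $X_j\to X$ in probability.
\end{axiom}

\begin{definition}[Comonotonic system]
A set of prospects that satisfies Axioms~\ref{ax:univ}--\ref{ax:cont} is called a \emph{comonotonic system}.
\end{definition}

We record some immediate consequences. By Axioms~\ref{ax:univ} and~\ref{ax:cont}, each compactly supported $\nu$ is the distribution of exactly one member $Q_\nu$, which plays the role of its quantile function. The same two axioms show that $\C$ contains the constants, that it is closed under bounded convergence in probability, and that its simple members are dense for this convergence. If $X\in\C$ and $Y\in\C$ is distributed as $X/m$ for a positive integer $m$, then $mY=X$ by pooling and uniqueness. Hence $\C$ contains the positive rational multiples of its members and, being closed, is a convex cone.

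Working with bounded prospects entails no loss. Suppose a class of square integrable prospects satisfies the axioms, with finite second moments in Axiom~\ref{ax:univ}, and with Wasserstein and $L^2$ convergence in Axiom~\ref{ax:cont}. Then its bounded members form a comonotonic system, and the class is their $L^2$ closure.

\section{Optimal transport with priorities}\label{sec:serial}

\subsection{References and potentials}

The construction requires a ranking of the states in addition to a reference vector.

\begin{definition}[Reference]
A \emph{reference} is a pair $(\tau,U)$ of a random variable in $[0,1]$ and a random vector in $\R^d$, such that $\tau=\rho(\tau)$ almost surely, where $\rho(\ell)=\PP(\tau<\ell)$. A level $\ell$ is \emph{thick} if $\PP(\tau=\ell)>0$, and \emph{thin} otherwise. We denote by $\C(\tau,U)$ the set of prospects $X$ such that, for every $k\geq2$ and a.e.\ $(s_1,\dots,s_k)$, with $s_{k+1}=s_1$,
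\begin{equation}\label{eq:cyc}
\sum_{i:\ \tau(s_i)=\max_j\tau(s_j)}U(s_i)\cdot\big(X(s_i)-X(s_{i+1})\big)\geq0 .
\end{equation}
\end{definition}

No moment condition is placed on $U$. Only the order induced by $\tau$ matters, so the condition $\tau=\rho(\tau)$ is a normalization. It implies that $\rho(\ell)>0$ for all $\ell>0$.

To interpret (\ref{eq:cyc}), think of states as individuals with linear tastes $U(s)$, who are served in decreasing order of $\tau$. The individuals at a thick level meet in a competitive market with quasi-linear utility, and the unsold bundles pass to the lower levels. An individual at a thin level takes her favorite among the remaining bundles. Indirect utilities and remaining bundles are described by the following objects.

\begin{definition}[Potential, regularity]
A \emph{potential} consists of convex functions $V_\ell:\R^d\to\R$, $\ell\in[0,1]$, with $V_\ell(0)=0$, and a non-decreasing family of non-empty compact convex sets $K_\ell$, $\ell\in(0,1]$. For $\ell>0$ we require $h_{K_\ell}\leq V_\ell$, that is, $K_\ell\subset\partial V_\ell(0)$, with $h_{K_\ell}=V_\ell$ if $\ell$ is thin. The potential \emph{supports} $X$ if, almost surely,
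\[
X\in\partial V_\tau(U)\qquad\text{and}\qquad X\in K_\ell\ \text{ for all }\ell>\tau .
\]
The reference is \emph{regular} if, for every potential, $V_\tau$ is almost surely differentiable at $U$.
\end{definition}

\begin{proposition}\label{prop:pot}
A prospect $X$ belongs to $\C(\tau,U)$ if and only if some potential supports it. If $|X|\leq M$, all the $V_\ell$ can be taken $M$-Lipschitz.
\end{proposition}

\begin{proposition}\label{prop:suff}
In every dimension, if $(\tau,U)$ is regular, then $\C(\tau,U)$ is a comonotonic system.
\end{proposition}

Under regularity the members are of the form $\nabla V_\tau(U)$. A reference is regular whenever the conditional distribution of $U$ given $\tau$ is absolutely continuous. At thin levels it is enough that the conditional distribution of $U/|U|$ be absolutely continuous on the sphere.

\subsection{Two polar cases}

When $\tau=0$, the system is
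\begin{equation}\label{eq:brenier}
\C(0,U)=\{\nabla V(U):\ V\text{ convex and Lipschitz}\},
\end{equation}
and its members are $\mu$-comonotonic, where $\mu$ is the distribution of $U$. Regularity then means that every convex function is differentiable $\mu$-almost everywhere. Gigli \cite{Gigli} identified this as the sharp condition for Brenier's theorem.

When $\tau$ is uniform and $U$ is independent of $\tau$ and uniform on the sphere, every level is thin. The member with distribution $\nu$ is the point of $K_\tau$ with outer normal $U$, where the nested convex sets $K_\ell$ gradually peel the support of $\nu$. For densities on convex bodies, this is the inverse of the Gauss mass transport of \cite{BK}.

\section{Classification theorem}\label{sec:class}

\subsection{Representation}

With three or more goods, there are no other comonotonic systems.

\begin{theorem}[Classification]\label{thm:main}
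Let $d\geq3$. A set of prospects $\C$ is a comonotonic system if and only if $\C=\C(\tau,U)$ for a regular reference $(\tau,U)$.

The system determines $\tau$ almost surely. It determines $U$ up to a positive constant factor on each thick level, a translation on level $0$, and a positive state-dependent factor on the thin levels.
\end{theorem}

The reference is obtained in three steps. First, the axioms attach a direction to each pair of states.

\begin{proposition}\label{prop:dir}
Let $\C$ be a comonotonic system in any dimension. There is a measurable field of unit vectors $n(s,t)$, unique up to null sets, such that every $X\in\C$ satisfies
\begin{equation}\label{eq:mon}
n(s,t)\cdot\big(X(s)-X(t)\big)\geq0\qquad\text{a.e.}
\end{equation}
It satisfies $n(t,s)=-n(s,t)$ and the following properties.
\begin{itemize}
\item[(a)] For every $\xi\neq0$, we have $\xi\cdot n(s,t)\neq0$ a.e.
\item[(b)] For a.e.\ $(s,t,r)$, the convex hull of $n(s,t)$, $n(t,r)$, $n(r,s)$ contains $0$.
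\end{itemize}
\end{proposition}

Property (a) comes from continuity. It rules out the Knothe--Rosenblatt rearrangement, which compares almost every pair of states by the first good alone.

Second, these directions are those of a configuration of points. This is the only step that needs $d\geq3$.

\begin{proposition}\label{prop:des}
Let $d\geq3$, and let $n$ be an antisymmetric measurable field of unit vectors that satisfies \textup{(a)} and \textup{(b)}. There is a reference $(\tau,U)$, with $|U|=1$ on the thin levels, such that for a.e.\ $(s,t)$ with $\tau(s)\geq\tau(t)$, the vector $n(s,t)$ is a positive multiple of
\begin{equation}\label{eq:diff}
U(s)-U(t)\one_{\{\tau(t)=\tau(s)\}} .
\end{equation}
\end{proposition}

Together these give (\ref{eq:cyc}) for $k=2$. A monotone map need not be cyclically monotone, and the third step closes this gap.

\begin{proposition}\label{prop:cyc}
In any dimension, let $\C$ satisfy Axioms~\ref{ax:univ} and~\ref{ax:cont}. Let $(\tau,U)$ be a reference with $\PP(\tau>0,\ \xi\cdot U=0)=0$ for every $\xi\neq0$. If all members of $\C$ satisfy \textup{(\ref{eq:cyc})} for $k=2$, then $\C\subset\C(\tau,U)$.
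\end{proposition}

The case $\tau=0$ is of independent interest. Whatever the source distribution and the shape of its support, a rule that selects a monotone transport for each target, continuously in the target, must select the cyclically monotone one.

\subsection{Characterization of $\mu$-comonotonicity}

Priorities have a visible consequence. In a member that pays multiples of a single bundle, a state of high priority is never ranked between two states of lower priority. The next axiom says that no event is always extreme in this way.

\begin{axiom}[Diversity]\label{ax:div}
For any events $A$ and $A'$ of positive probability, there is a member $f\xi$ of $\C$, with $f$ real valued and $\xi\in\R^d\setminus\{0\}$, such that $f(t)<f(s)<f(r)$ on a set of $(s,t,r)\in A'\times A\times A$ of positive measure.
\end{axiom}

\begin{theorem}[Characterization of $\mu$-comonotonicity]\label{thm:GH}
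Let $d\geq3$. A set of prospects satisfies Axioms~\ref{ax:univ}--\ref{ax:div} if and only if it is of the form \textup{(\ref{eq:brenier})} for a random vector $U$ at which every convex function is almost surely differentiable. The vector $U$ is unique up to the transformations $U\mapsto aU+b$, with $a>0$ and $b\in\R^d$.
\end{theorem}

\section{The case of two goods}\label{sec:plane}

In the plane, the directions of Proposition~\ref{prop:dir} need not come from a reference. Let $e=(1,0)$, and let $U$ be uniform on the union of the squares
\[
\Omega_1=(1,2)\times(1,2),\qquad\Omega_2=(1,2)\times(-1,0),\qquad\Omega_3=(-1,0)\times(-1,0).
\]
Write $S_i=\{U\in\Omega_i\}$. Let $\C^*$ be the set of prospects $X$ for which there are convex functions $V,W,Z$ on $\R^2$ and a number $c$, with
\[
V(0)\leq W(0)=0\qquad\text{and}\qquad V(e)\leq W(e)=c,
\]
such that, almost surely,
\begin{itemize}
\item[(i)] on $S_1$, $X=\nabla V(U)$;
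\item[(ii)] on $S_2$, $X=\nabla W(U)$, and $V(u)\geq c+X\cdot(u-e)$ for all $u\in\Omega_1$;
\item[(iii)] on $S_3$, $X=\nabla Z(U)\in\partial W(0)$, and $V(u)\geq X\cdot u$ for all $u\in\Omega_1$.
\end{itemize}
The first group sees the other two as the points $e$ and $0$, whereas the second group faces the third with its full range of tastes.

\begin{theorem}\label{thm:plane}
The set $\C^*$ is a comonotonic system in dimension two. It is not of the form $\C(\tau,\tilde U)$ for any regular reference $(\tau,\tilde U)$.
\end{theorem}

Such a system cannot accommodate a third good. Indeed, if $\C(\tau,U)$ is a system in $\R^3$, the planar prospects $X$ with $(X,0)\in\C(\tau,U)$ form the system $\C(\tau,(U_1,U_2))$, whose reference is again regular. Thus the conclusion of Theorem~\ref{thm:main} holds for every planar system that extends to three goods.

\section{Relation with the dual theory of choice}\label{sec:dual}

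Fix a bundle $e\neq0$. Consider a preference relation $\succsim$ on prospects, represented by a law invariant certainty equivalent $\gamma$, so that $\gamma(ae)=a$ for all real $a$. Assume that $\gamma$ is Lipschitz for the $L^2$ norm. We say that $\succsim$ satisfies \emph{independence on} $\C$ if $X\succsim Y$ implies $\alpha X+(1-\alpha)Z\succsim\alpha Y+(1-\alpha)Z$ for all $X,Y,Z\in\C$ and $\alpha\in[0,1]$. Write $Q_X$ for the member of $\C$ with the distribution of $X$.

\begin{corollary}\label{cor:dual}
Let $d\geq3$, and let $\C$ be a comonotonic system with reference $(\tau,U)$. Then $\succsim$ satisfies independence on $\C$ if and only if
\[
\gamma(X)=\E[Q_X\cdot\phi(\tau,U)]
\]
for some function $\phi$ such that $\phi(\tau,U)$ is square integrable. If $\C$ also satisfies Axiom~\ref{ax:div}, this reads $\gamma(X)=\E[\nabla V_X(U)\cdot\phi(U)]$, where $\nabla V_X$ is the $\mu$-quantile function of $X$.
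\end{corollary}

The last expression is the functional of \cite{GH}. There, $\mu$ and $\mu$-comonotonicity enter the statement of the axioms. Here the decision maker may use any notion of comonotonicity that satisfies Axioms~\ref{ax:univ}--\ref{ax:div}. The notion she uses reveals $\mu$ up to location and scale, and the transport quantile follows.

\section{Conclusion}

With three or more goods, universality, pooling, absence of hedging and continuity characterize optimal transport with priorities. Adding diversity characterizes $\mu$-comonotonicity, and hence transport quantiles. With two goods, further systems exist. We have not classified them, and since our example has priorities, we do not know whether Theorem~\ref{thm:GH} holds in the plane.

\appendix
\section{Proof of results in the main text}

\subsection{Proof of Proposition~\ref{prop:pot}}

Suppose that a potential supports $X$, and let $\ell$ be the highest level among $s_1,\dots,s_k$. All the pairs $(U(s_i)\one_{\{\tau(s_i)=\ell\}},X(s_i))$ lie in the graph of $\partial V_\ell$. This gives (\ref{eq:cyc}).

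Conversely, let $X\in\C(\tau,U)$ with $|X|\leq M$. For $\ell>0$, let $K_\ell$ be the convex hull of the support of $X$ on $\{\tau<\ell\}$. Almost surely, $X\in K_\ell$ for all rational $\ell>\tau$, and hence for all $\ell>\tau$.

If $\ell$ is thick, (\ref{eq:cyc}) says that the support of $(U\one_{\{\tau=\ell\}},X)$ on $\{\tau\leq\ell\}$ is cyclically monotone. It therefore lies in the graph of $\partial V_\ell$ for an $M$-Lipschitz convex $V_\ell$ with $V_\ell(0)=0$. When $\ell>0$, this gives $K_\ell\subset\partial V_\ell(0)$.

If $\ell>0$ is thin, put $V_\ell=h_{K_\ell}$, and put $V_0=0$ if $0$ is thin. The case $k=2$ of (\ref{eq:cyc}) gives $U\cdot X\geq h_{K_\tau}(U)$ almost surely on $\{\tau>0\}$. By monotonicity, $K_\ell=\bigcap_{\ell'>\ell}K_{\ell'}$ for all but countably many $\ell$. Hence, almost surely on the thin levels, $X\in K_\tau$ and so $X\in\partial V_\tau(U)$. \hfill$\square$

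\subsection{A comparison lemma}

Let $X$ and $X'$ have the same distribution on an event $D$ of positive probability. An \emph{exchange} on $D$ is a pair of random states $(s,s')$, each distributed as $\PP(\cdot\,|D)$, with $X(s)=X'(s')$. Only the values of $\tau,U,X,X'$ at a state will matter. We identify a state with these values, so that an exchange exists by the gluing lemma \cite[Lemma 7.6]{Villani}. We repeatedly use the following fact: if $g(s')\geq g(s)$ almost surely, then $g(s')=g(s)$ almost surely, because the two have the same distribution.

\begin{lemma}\label{lem:ex}
Let $X,X'\in\C(\tau,U)$ be supported by potentials $V,V'$, where the reference need not be regular. Let $(s,s')$ be an exchange, and let $E$ be the event $\{X(s)\in\partial V_{\tau(s')}(U(s'))\}$. If $E\cap\{\tau(s')>\tau(s)\}$ is null, then almost surely $\tau(s')=\tau(s)$ and $E$ occurs.
\end{lemma}

\begin{proof}
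Put $\varphi=V_\tau(U)-V'_\tau(U)$. Write $(\ell,u)$ and $(\ell',u')$ for the values of $(\tau,U)$ at $s$ and $s'$, and $x=X(s)=X'(s')$. Thus $x\in\partial V_\ell(u)\cap\partial V'_{\ell'}(u')$.

If $\ell'=\ell$, adding $V_\ell(u')\geq V_\ell(u)+x\cdot(u'-u)$ and $V'_\ell(u)\geq V'_\ell(u')+x\cdot(u-u')$ gives $\varphi(s')\geq\varphi(s)$, with equality only on $E$.

If $\ell'>\ell$, then $x\in\partial V_{\ell'}(0)$, so $V_{\ell'}(u')\geq x\cdot u'\geq V'_{\ell'}(u')$. The first inequality is an equality only on $E$. By hypothesis, $\varphi(s')>0$ almost surely in this case.

If $\ell'<\ell$, then symmetrically $V'_\ell(u)\geq x\cdot u\geq V_\ell(u)$, so $\varphi(s)\leq0$.

Define $g=1+\tau$ where $\varphi>0$, and $g=-\tau$ where $\varphi\leq0$. In all three cases $g(s')\geq g(s)$, and the inequality is strict when $\ell'\neq\ell$. Hence $\ell'=\ell$ almost surely. Then $\varphi(s')\geq\varphi(s)$ almost surely, so equality holds and $E$ occurs.
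\end{proof}

\subsection{Proof of Proposition~\ref{prop:suff}}

Pooling is clear from (\ref{eq:cyc}). By regularity, a member supported by $V$ equals $\nabla V_\tau(U)$.

\emph{Uniqueness.} Let two members $X,X'$ have the same distribution, and suppose that $D=\{X\neq X'\}$ has positive probability. They have the same distribution on $D$, so there is an exchange on $D$. On the event $E$ of Lemma~\ref{lem:ex} we would have $X'(s')=X(s)=X(s')$. Hence $E$ is null, which contradicts the lemma.

\emph{Continuity.} Let $X_j$ be members with $|X_j|\leq M$, supported by $M$-Lipschitz potentials $(V^j,K^j)$. There are countably many thick levels, and the functions $h_{K^j_\ell}$ are monotone in $\ell$. By the theorems of Arzel\`a--Ascoli and Helly, along a subsequence, $V^j_\ell$ and $K^j_\ell$ converge for all $\ell>0$, and so does $V_0^j$. The limit is a potential $(V,K)$. Since $V_\tau$ is almost surely differentiable at $U$, we get $X_j\to\nabla V_\tau(U)$ almost surely along this subsequence \cite[Theorem 24.5]{Rock}. The limit satisfies (\ref{eq:cyc}). This compactness and uniqueness give Axiom~\ref{ax:cont}.

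\emph{No hedging.} Let $X+Y$ be constant on $A$, and let $V$ support $X$. Take $s,t\in A$ with $\ell=\tau(s)\geq\tau(t)$, and put $u=U(s)$ and $w=U(t)\one_{\{\tau(t)=\ell\}}$. For a.e.\ such pair, $(u-w)\cdot(X(s)-X(t))\geq0$, and the same holds for $Y$. The two quantities add up to zero, so both vanish. Since $X(s)\in\partial V_\ell(u)$ and $X(t)\in\partial V_\ell(w)$, it follows that $V_\ell(u)=V_\ell(w)+X(t)\cdot(u-w)$. Hence $X(t)\in\partial V_\ell(u)=\{X(s)\}$.

\emph{Universality.} Let $\nu$ have compact support. Any two distributions on $\R^d$ have a coupling with cyclically monotone support \cite[Theorem 6]{McCann}. By gluing, there are distributions $\pi_j$ of triples $(\ell,u,x)$ under which $(\ell,u)$ is distributed as $(\tau,U)$, $x$ has distribution $\nu$, and $(\exp(j\ell)u,x)$ has cyclically monotone support. Let $\pi$ be a weak limit point. Almost everywhere for $\pi_j^{\otimes k}$,
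\[
\sum_{i=1}^k\exp\big(j(\ell_i-\max_m\ell_m)\big)\,u_i\cdot(x_i-x_{i+1})\geq0 .
\]
For fixed $(\ell_i,u_i)_i$, this sum converges to the left side $f$ of (\ref{eq:cyc}), uniformly in the $x_i$. The distribution of $(\ell_i,u_i)_i$ does not depend on $j$, so $\int\min(f^-,1)\,d\pi_j^{\otimes k}\to0$. The integrand is continuous apart from finitely many indicator functions of $(\ell_i)_i$. By Lusin's theorem and the fixed marginal, we may pass to the weak limit, and $f\geq0$ almost everywhere for $\pi^{\otimes k}$.

Regularity depends only on the distribution of $(\tau,U)$. Proposition~\ref{prop:pot}, applied on the probability space defined by $\pi$, therefore gives $x=\nabla V_\ell(u)$ almost surely for some potential $V$. Then $\nabla V_\tau(U)$ is a member with distribution $\nu$. \hfill$\square$

\subsection{Proof of Proposition~\ref{prop:dir}}

Let $\C_0$ be the countable set of simple members whose values and probabilities are rational. Fix versions of them. After discarding a null set of states, every non-empty joint level set of finitely many members of $\C_0$ has positive probability. Let $\mathcal R(s,t)$ be the convex cone generated by the vectors $X(s)-X(t)$, $X\in\C_0$.

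This cone contains no line. Indeed, suppose that $\sum_ia_i(X_i(s)-X_i(t))=0$ with $a_i>0$. Then $\sum_i a_iX_i$ is constant on the union of the joint level sets of $s$ and of $t$. By Axiom~\ref{ax:hedge}, each $X_i$ is constant there, so $X_i(s)=X_i(t)$ for all $i$.

For rational $\xi\neq0$ and rational $p\in(0,1)$, the set $\C_0$ contains a prospect $\xi\one_{E(\xi,p)}$ with $\PP(E(\xi,p))=p$. For fixed $\xi$ these events are nested, since otherwise some $\mathcal R(s,t)$ would contain both $\xi$ and $-\xi$. Hence $F_\xi(s)=\inf\{p:s\in E(\xi,p)\}$, with $\inf\emptyset=1$, is uniform on $[0,1]$. Moreover, $F_\xi(s)<F_\xi(t)$ implies $\xi\in\mathcal R(s,t)$.

For a.e.\ $(s,t)$ we have $F_\xi(s)\neq F_\xi(t)$ for all rational $\xi\ne0$. Since $\mathcal R(s,t)\neq\R^d$, some unit vector $n(s,t)$ has non-negative scalar product with all its elements. For rational $\xi\neq0$, we obtain
\begin{equation}\label{eq:F}
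\xi\cdot n(s,t)>0\ \Longrightarrow\ F_\xi(s)<F_\xi(t)\ \Longrightarrow\ \xi\cdot n(s,t)\geq0 .
\end{equation}
So the closure of $\mathcal R(s,t)$ is a half-space, and $n(s,t)$ is unique and antisymmetric. It is measurable, being determined by countably many measurable comparisons through (\ref{eq:F}). Inequality (\ref{eq:mon}) holds on $\C_0$, and extends to $\C$ by Axiom~\ref{ax:cont}.

If (b) failed at a triple, some rational $\xi$ would have positive scalar product with the three vectors. Then (\ref{eq:F}) would give $F_\xi(s)<F_\xi(t)<F_\xi(r)<F_\xi(s)$, which is absurd.

For (a), let $G_\xi\xi$ be the member that is uniform on the segment $[0,\xi]$. The variable $G_\xi$ is uniform on $[0,1]$, and is continuous in probability as a function of $\xi\neq0$. Let $\eta$ be a basis vector. Almost everywhere on $\{\xi\cdot n(s,t)=0\}$, inequality (\ref{eq:mon}) gives, for small $\varepsilon$,
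\[
\varepsilon\,\big(\eta\cdot n(s,t)\big)\big(G_{\xi+\varepsilon\eta}(s)-G_{\xi+\varepsilon\eta}(t)\big)\geq0 .
\]
Letting $\varepsilon\to0$ from both sides yields $(\eta\cdot n(s,t))(G_\xi(s)-G_\xi(t))=0$. This holds for every $\eta$, so $G_\xi(s)=G_\xi(t)$, which is a null event. \hfill$\square$

\subsection{Proof of Proposition~\ref{prop:des}}

By (b), for a.e.\ $(s,t,r)$,
\begin{equation}\label{eq:span}
n(s,t)\neq n(s,r)\ \Longrightarrow\ n(t,r)\in\operatorname{span}\{n(s,t),n(s,r)\}.
\end{equation}
Since $d\geq3$, the span of two vectors is always a proper subspace.

\emph{Step 1: atoms.} Let $\lambda_s$ be the distribution of $n(s,\cdot)$, where $s$ is such that (\ref{eq:span}) holds for a.e.\ $(t,r)$. Let $L$ be any proper subspace. If $n(s,t)$ and $n(s,r)$ are distinct elements of $L$, then $n(t,r)\in L$, which by (a) is a null event. So the restriction of $\lambda_s$ to $L$ is zero or a point mass. It follows that $\lambda_s$ has at most one atom $v(s)$.

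Let $A(s)=\{t:n(s,t)=v(s)\}$, which is empty if there is no atom, and let $\tau(s)=\PP(A(s))$. These objects are measurable, since $t\in A(s)$ means $\lambda_s(\{n(s,t)\})>0$. We have shown that, for a.e.\ $s$ and every proper subspace $L$,
\begin{equation}\label{eq:gen}
\PP\{t\notin A(s):\ n(s,t)\in L\}=0 .
\end{equation}
Property (a) also gives, for every proper subspace $L$,
\begin{equation}\label{eq:v}
\PP(\tau>0,\ v\in L)=0 .
\end{equation}

\emph{Step 2: priorities.} For a.e.\ pair, $t\in A(s)$ and $s\in A(t)$ do not both hold. Otherwise $v(t)=-v(s)$, which is a null event by (\ref{eq:v}).

Next, for a.e.\ pair with $t\notin A(s)$, we have $A(s)\subset A(t)$ up to a null set. Indeed, for a.e.\ $r\in A(s)$, (\ref{eq:span}) places $n(t,r)$ in the span of $n(s,t)$ and $v(s)$. This subspace does not depend on $r$, so $r\in A(t)$ by (\ref{eq:gen}) applied at $t$.

Consequently $\tau(t)<\tau(s)$ implies $t\in A(s)$, and $t\in A(s)$ implies $s\notin A(t)$ and hence $\tau(t)\leq\tau(s)$. Now let $S_\ell=\{\tau=\ell\}$ have positive probability. For a.e.\ pair in $S_\ell$, the sets $A(s)$ and $A(t)$ are nested and have equal probability. So they all coincide with one set $A_\ell$, up to null sets. Almost every pair in $A_\ell\cap S_\ell$ satisfies both $t\in A(s)$ and $s\in A(t)$, so $A_\ell\cap S_\ell$ is null. Therefore, almost everywhere,
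\[
t\in A(s)\iff\tau(t)<\tau(s).
\]
In particular $\tau=\rho(\tau)$. On the thin levels we put $U=v$.

\emph{Step 3: a thick level.} Let $\ell$ be thick. Draw $b,s,t$ from $S_\ell$. Draw $a$ from $S_\ell$ if $\ell=0$, and from $\{\tau<\ell\}$ if $\ell>0$. By (\ref{eq:gen}), the vectors $n(s,a)$, $n(s,b)$, $n(s,t)$ are almost surely linearly independent.

Moreover, in each triple taken from $\{a,b,s,t\}$, the three directions are pairwise non-parallel. At a vertex in $S_\ell$ this follows from (\ref{eq:gen}), and at the vertex $a$, when $\ell>0$, it follows from (\ref{eq:v}). By (b), the three directions taken in cyclic order satisfy a linear relation with positive coefficients, which is unique up to a factor.

Fix $(a,b)$ such that all this holds for a.e.\ $(s,t)$. There are unique $\alpha(s),\beta(s)>0$ with
\[
U(s):=\alpha(s)\,n(s,a)=n(b,a)+\beta(s)\,n(s,b).
\]
Then
\[
U(s)-U(t)=\alpha(s)n(s,a)+\alpha(t)n(a,t)=\beta(s)n(s,b)+\beta(t)n(b,t).
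\]
The first sum lies in the plane spanned by $n(s,a)$ and $n(s,t)$. The second lies in the plane spanned by $n(s,b)$ and $n(s,t)$. By linear independence, $U(s)-U(t)=\kappa\,n(s,t)$ for some real $\kappa$. Then $\alpha(s)n(s,a)+\alpha(t)n(a,t)+\kappa\,n(t,s)=0$, so $\kappa>0$. Finally, if $\ell>0$, then $U(s)$ is a positive multiple of $n(s,a)=v(s)$. \hfill$\square$

\subsection{A lemma on monotone maps in the plane}

We use the following standard facts, for which see \cite{AA}. A monotone set whose first projection is dense in an open convex set extends to a monotone set whose first projection contains that open set. A monotone subset of $\R^2\times B$, where $B$ is a closed disc, extends to a monotone subset of $\R^2\times B$ whose first projection is $\R^2$ \cite{DF}. Over an open set, the fibres of such an extension are singletons almost everywhere. Every selection from them, which we call a monotone map, is locally bounded and differentiable almost everywhere \cite{Mignot}. A uniformly bounded sequence of monotone maps has a subsequence that converges almost everywhere to a monotone map.

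We also need an estimate on $\curl T=\partial_1T_2-\partial_2T_1$. Where a monotone map $T$ is differentiable, the symmetric part of $DT$ is positive semidefinite, so
\begin{equation}\label{eq:curl}
(\curl T)^2\leq4\det DT .
\end{equation}
If $T$ is smooth, then $T+\varepsilon\,\mathrm{Id}$ is injective for $\varepsilon>0$. Letting $\varepsilon\to0$ shows that the integral of $\det DT$ over a compact set is at most the area of its image. Apply this to the mollifications of a general monotone map $T$. Their curls are bounded in $L^2_{\rm loc}$, and converge to $\curl T$ at each point of differentiability. Hence the distributional curl of $T$ is its pointwise curl. If $T$ maps $\R^2$ into $B$, we also get $\int(\curl T)^2\leq4\operatorname{area}(B)$.

\begin{lemma}\label{lem:plane}
Let $W,Y$ be random vectors in $\R^2$, where the distribution of $Y$ is equivalent to Lebesgue measure on a bounded open convex set $\Delta$. Let $Y_j$ be uniformly bounded simple random vectors that converge to $Y$ in probability. Suppose that $(W,Y_j)$ is monotone on an event $D_j$, with $\PP(D_j)\to1$. Then $W=\nabla g(Y)$ almost surely for a convex function $g$ on $\Delta$.
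\end{lemma}

\begin{proof}
In the limit $(W,Y)$ is monotone, so $W=R(Y)$ almost surely for a monotone map $R$ on $\Delta$. It suffices to show that $\curl R=0$ almost everywhere. Then $R$ is a gradient on $\Delta$, and a monotone gradient is the gradient of a convex function.

Suppose that $\curl R\neq0$ on a set of positive measure. By (\ref{eq:curl}), $DR$ is invertible there. The set where a map has an invertible derivative is a countable union of measurable sets on which the map is bi-Lipschitz. So there is a compact set $G$ of positive measure on which $R$ is bi-Lipschitz and $\curl R\neq0$. On the event $\{Y\in G\}$, the distribution of $W$ is equivalent to Lebesgue measure on $H=R(G)$.

Let $\Gamma_j$ be the support of $(W,Y_j)$ on $D_j$. Let $T_j:\R^2\to B$ be a selection from a monotone extension of $\Gamma_j$, where $B$ is a fixed disc containing the values of all the $Y_j$. The first projection $H_j$ of $\Gamma_j$ is a finite union of closed sets, on each of which $T_j$ is almost everywhere constant. So $DT_j=0$ almost everywhere on $H_j$. Since $W\in H_j$ almost surely on $D_j$, the area of $H\setminus H_j$ tends to zero. Thus $\curl T_j\to0$ in measure on $H$. Moreover $T_j(W)=Y_j$ almost surely on $D_j\cap\{Y\in G\}$, so $T_j\to(R|_G)^{-1}$ in measure on $H$.

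Along a subsequence, $T_j$ converges almost everywhere to a monotone map $T$. The curls are bounded in $L^2$, so they converge weakly to $\curl T$. Hence $\curl T=0$ almost everywhere on $H$, and $T\circ R=\mathrm{Id}$ almost everywhere on $G$. At almost every point $y$ of $G$, the chain rule gives $DT(R(y))\,DR(y)=\mathrm{Id}$ with $DT(R(y))$ symmetric. So $DR(y)$ is symmetric, a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:cyc}}

If the highest level in a tuple is thin, it is almost surely attained only once, and (\ref{eq:cyc}) follows from the case $k=2$. So fix a thick level $\ell$, and put $A=\{\tau\leq\ell\}$ and $W=U\one_{\{\tau=\ell\}}$. By hypothesis, $(W,Y)$ is monotone on $A$ for every $Y\in\C$. We must show that $(W,X)$ has cyclically monotone support on $A$ for every $X\in\C$. By density we may assume that $X$ is simple. Let $F$ be the set of values that it takes with positive probability on $A$. We may assume that $F$ has at least two points.

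\emph{Step 1: perturbation.} Let $\Lambda$ be the normalized sum of the length measures on all segments with endpoints in $F$ and the area measures on all non-degenerate triangles with vertices in $F$. Let $\nu$ be the distribution of $X$, and let $Y=Q_{(1-\delta)\nu+\delta\Lambda}$. As $\delta\to0$, we have $Y\to X$ in probability. With probability at least $1-\delta$, $Y$ lies in the finite range of $X$. Hence $\PP(Y=X)\to1$.

Let $\Gamma$ be the support of $(W,Y)$ on $A$. It suffices to show that, for small $\delta$, the pairs $(w,x)\in\Gamma$ with $x\in F$ form a cyclically monotone set.

For small $\delta$, $Y$ takes each value in $F$ with positive probability on $A$. So, almost surely outside $A$, we have $U\cdot Y\geq\max_{x\in F}U\cdot x$. By the hypothesis on $U$, the maximum over $\conv F$ is attained at a single point, which belongs to $F$. Therefore, up to a null set,
\begin{equation}\label{eq:inA}
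\{Y\in\conv F\setminus F\}\subset A .
\end{equation}

\emph{Step 2: line integrals.} Let $x,x'\in F$. By (\ref{eq:inA}), for almost every $\theta\in[0,1]$ there is $w(\theta)$ with $(w(\theta),x+\theta(x'-x))\in\Gamma$. By monotonicity, $w(\theta)\cdot(x'-x)$ is non-decreasing and bounded. It is independent of the choice of $w(\theta)$ for all but countably many $\theta$. Put
\[
I(x,x')=\int_0^1w(\theta)\cdot(x'-x)\,d\theta .
\]
Then $I(x',x)=-I(x,x')$, and $w\cdot(x'-x)\leq I(x,x')$ whenever $(w,x)\in\Gamma$. We claim that, for all $x,x',x''\in F$,
\begin{equation}\label{eq:cocycle}
I(x,x')+I(x',x'')+I(x'',x)=0 .
\end{equation}
Granting this, any cycle of pairs $(w_i,x_i)\in\Gamma$ with $x_i\in F$ satisfies
\[
\sum_i w_i\cdot(x_{i+1}-x_i)\leq\sum_i I(x_i,x_{i+1})=0,
\]
as required.

\emph{Step 3: proof of the claim.} For collinear points, (\ref{eq:cocycle}) is additivity of the integral. Otherwise, let $\Delta$ be the relative interior of the triangle, $P$ its plane, and $\Pi$ the orthogonal projection onto the direction of $P$. Remove from $\Delta$ the atoms of $\nu$, the segments carrying $\Lambda$, and the triangles not contained in $P$. The remaining set $O$ has full area in $\Delta$, and near each of its points the support of $Y$ lies in $P$. On $D=\{Y\in O\}$, which is contained in $A$ by (\ref{eq:inA}), the distribution of $Y$ is equivalent to area on $\Delta$.

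Take simple members $Y_j\in\C$, with values in the support of $Y$, that converge to $Y$ in probability. The events $D_j=D\cap\{Y_j\in P\}$ satisfy $\PP(D\setminus D_j)\to0$, and $(\Pi W,Y_j)$ is monotone on $D_j$. Apply Lemma~\ref{lem:plane} in the plane $P$, conditionally on $D$, after projecting $Y_j$ onto $P$. It gives a convex $g$ on $\Delta$ with $\Pi W=\nabla g(Y)$ almost surely on $D$.

Let $\bar g$ be the lower semicontinuous closure of $g$, and let $(w,z)\in\Gamma$ with $z$ on the boundary of the triangle. Monotonicity of $\Gamma$ gives $(\nabla g(y)-w)\cdot(y-z)\geq0$ for almost every $y\in\Delta$. Integrating along segments from $z$, and using that $\bar g$ is the limit of $g$ along such segments \cite[Theorem 7.5]{Rock}, we get
\[
\bar g(y)\geq\bar g(z)+w\cdot(y-z).
\]
This holds first for almost every $y$, and then for every $y$ in the closed triangle. Thus $\bar g(z)$ is finite and $\Pi w\in\partial\bar g(z)$. On the side $[x,x']$, the function $\bar g$ is therefore finite, convex and continuous, with derivative $w(\theta)\cdot(x'-x)$ almost everywhere. Hence $I(x,x')=\bar g(x')-\bar g(x)$, and likewise for the other two sides. This proves (\ref{eq:cocycle}). \hfill$\square$

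\subsection{Proof of Theorem~\ref{thm:main}}

Sufficiency is Proposition~\ref{prop:suff}. Let $\C$ be a comonotonic system, and let $(\tau,U)$ be given by Propositions~\ref{prop:dir} and~\ref{prop:des}. By (\ref{eq:v}), Proposition~\ref{prop:cyc} applies, so $\C\subset\C(\tau,U)$. The vector (\ref{eq:diff}) is almost everywhere non-zero. Hence the distribution of $(\tau,U)$ has no atoms, and $U\neq0$ almost surely.

\emph{Step 1: every $X\in\C(\tau,U)$ that is a function of $(\tau,U)$ belongs to $\C$.} Put $p_\ell=\PP(\tau=\ell)$ and
\[
\Psi_\ell(u)=\rho(\ell)|u|+p_\ell\big(\sqrt{1+|u|^2}-1\big),\qquad Z=\nabla\Psi_\tau(U).
\]
Together with the centered balls of radius $\rho(\ell)$, these functions form a potential. It supports $Z$, because $|Z|\leq\rho(\tau)+p_\tau\leq\rho(\ell)$ for $\ell>\tau$. If $V^0$ supports $X$, then $V=V^0+\varepsilon\Psi$ supports $X_\varepsilon=X+\varepsilon Z$ for $\varepsilon>0$. Let $X'\in\C$ have the distribution of $X_\varepsilon$, and take an exchange on $S$ with $X_\varepsilon(s)=X'(s')$. We use the notation $\ell,u,\ell',u',x$ from the proof of Lemma~\ref{lem:ex}.

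Suppose that $\ell'>\ell$. If $\ell$ is thick, then $|Z(s)|<\rho(\ell)+p_\ell\leq\rho(\ell')$. If $\ell$ is thin, then $|Z(s)|=\ell<\ell'=\rho(\ell')$. In both cases,
\[
V_{\ell'}(u')\geq X(s)\cdot u'+\varepsilon\rho(\ell')|u'|>x\cdot u',
\]
so $x\notin\partial V_{\ell'}(u')$. By Lemma~\ref{lem:ex}, almost surely $\ell'=\ell$ and $x\in\partial V_\ell(u)\cap\partial V_\ell(u')$. Then $V_\ell$, and hence $\Psi_\ell$, is affine on $[u,u']$. This forces $u=u'$, by strict convexity if $\ell$ is thick, and because $|u|=|u'|=1$ if $\ell$ is thin. So $X'(s')=X_\varepsilon(s)=X_\varepsilon(s')$. Hence $X_\varepsilon=X'\in\C$, and $X\in\C$ on letting $\varepsilon\to0$.

\emph{Step 2: regularity.} Suppose that the reference is not regular. We first find two distinct prospects $X^0,X^1$, both functions of $(\tau,U)$, that are supported by the same potential.

If differentiability fails with positive probability on the thin levels for a potential $(V,K)$, use the potential $(h_{K_\ell},K_\ell)$, with $K_0=\bigcap_{\ell>0}K_\ell$. Let $X^0$ and $X^1$ be the lexicographically smallest and largest maximizers of $U\cdot x$ over $K_\tau$.

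Otherwise, some convex $V$ fails to be differentiable at $U$ with positive probability on a thick level $\ell$. By modifying $V$ outside a large ball, we may assume that it is $M$-Lipschitz. On level $\ell$, take the lexicographically smallest and largest elements of $\partial V(U)$. Below that level, let both prospects equal a fixed $x_0\in\partial V(0)$. Above it, let both equal $MU/|U|$. The supporting potential has $K_{\ell'}=\{x_0\}$ for $\ell'\leq\ell$, the centered ball of radius $M$ for $\ell'>\ell$, and $V_\ell=V-V(0)$.

Since $(\tau,U)$ has no atoms, it generates a sequence of independent events $E_j$ of probability $1/2$. Let $X_j$ equal $X^1$ on $E_j$ and $X^0$ elsewhere. The same potential supports $X_j$, so $X_j\in\C$ by Step~1. As $\one_{E_j}\to1/2$ weakly in $L^2$, the distributions of the $X_j$ converge. By Axioms~\ref{ax:univ} and~\ref{ax:cont}, $X_j$ converges in probability, and hence in $L^1$. But for each $i$, $\E|X_j-X_i|\to\frac12\E|X^1-X^0|>0$ as $j\to\infty$. This is a contradiction.

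The reference is therefore regular. By Proposition~\ref{prop:suff}, $\C(\tau,U)$ contains exactly one prospect with each distribution. So does its subset $\C$, and the two sets are equal.

\emph{Step 3: uniqueness.} Let $(\tau,U)$ be any regular reference in dimension $d\geq2$. The potential $V_\ell(u)=|\xi\cdot u|$ shows that $U$ charges no hyperplane through $0$. On a thick level, any convex function vanishing at $0$ is part of a potential, so there $U$ charges no affine hyperplane. By (\ref{eq:cyc}) and uniqueness in Proposition~\ref{prop:dir}, the field $n$ of $\C(\tau,U)$ is the direction of (\ref{eq:diff}). It follows that, for a.e.\ $s$,
\begin{equation}\label{eq:oneatom}
n(s,\cdot)\ \text{has an atom of mass }\tau(s)\text{ at }U(s)/|U(s)|,\text{ and no other atom.}
\end{equation}
So the system determines $\tau$, and the direction of $U$ on $\{\tau>0\}$.

Let $\tilde U$ be another choice. On a thick level, $\tilde U(s)-\tilde U(t)=\kappa(s,t)(U(s)-U(t))$ with $\kappa>0$. Almost every triangle is non-degenerate, so $\kappa$ takes the same value on its three sides. Hence $\kappa$ is constant, and $\tilde U=\kappa U+b$ on that level. If the level is positive, $\tilde U$ is parallel to $U$, so $b=0$. Conversely, the transformations listed in the theorem preserve (\ref{eq:cyc}). \hfill$\square$

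\subsection{Proof of Theorem~\ref{thm:GH}}

By Theorem~\ref{thm:main}, it suffices to show that, for a regular reference, Axiom~\ref{ax:div} holds if and only if $\tau=0$ almost surely.

If $\tau$ is not almost surely $0$, it is not constant. Choose $\ell$ such that $A=\{\tau\leq\ell\}$ and its complement $A'$ both have positive probability. Let $f\xi\in\C$. For a.e.\ $(s,t)\in A'\times A$, we have $\xi\cdot U(s)\neq0$ and $(\xi\cdot U(s))(f(s)-f(t))\geq0$. So $f(s)$ is almost never strictly between two values of $f$ on $A$, and the axiom fails.

If $\tau=0$, then $U(s),U(t),U(r)$ are almost everywhere affinely independent. Given $A$ and $A'$, some rational $\xi$ therefore satisfies $\xi\cdot U(t)<\xi\cdot U(s)<\xi\cdot U(r)$ on a subset of $A'\times A\times A$ of positive measure. The prospect $\arctan(\xi\cdot U)\,\xi$ belongs to (\ref{eq:brenier}) and has the required property. \hfill$\square$

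\subsection{Proof of Theorem~\ref{thm:plane}}

Pooling holds because the conditions defining $\C^*$ are preserved by addition.

\emph{No hedging.} Within each $S_i$, a member is the gradient of a convex function of $U$. For a.e.\ $s\in S_1$, $t\in S_2$ and $r\in S_3$, the definition gives
\begin{equation}\label{eq:three}
\begin{gathered}
(U(s)-e)\cdot(X(s)-X(t))\geq0,\qquad U(s)\cdot(X(s)-X(r))\geq0,\\
U(t)\cdot(X(t)-X(r))\geq0 .
\end{gathered}
\end{equation}
Let $X+Y$ be constant on $A$. As in the proof of Proposition~\ref{prop:suff}, $X$ is constant on each $A\cap S_i$, and (\ref{eq:three}) holds with equality for states in $A$. Since $U$ charges no line, the constants agree.

\emph{Uniqueness.} Let $X,X'\in\C^*$ have the same distribution, with data $(V,W,Z,c)$ and $(V',W',Z',c')$. Put $\varphi=V-V'$, $\psi=W-W'$, $\chi=Z-Z'$ and $\delta=c-c'=\psi(e)$. By symmetry we may assume that $\delta\geq0$.

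Suppose that $D=\{X\neq X'\}$ has positive probability, and take an exchange $(s,s')$ on $D$. Write $u=U(s)$, $u'=U(s')$ and $x=X(s)=X'(s')$. Write $i\to j$ for the event $\{s\in S_i,\ s'\in S_j\}$. Almost surely, these events have the following implications:
\[
\begin{array}{lll}
1\to1:\ \varphi(u')>\varphi(u),\quad&1\to2:\ \varphi(u)<\delta,\quad&1\to3:\ \varphi(u)<0,\\
2\to1:\ \varphi(u')>\delta,&2\to2:\ \psi(u')>\psi(u),\quad&2\to3:\ \psi(u)<0,\\
3\to1:\ \varphi(u')>0,&3\to2:\ \psi(u')>0,&3\to3:\ \chi(u')>\chi(u).
\end{array}
\]
For instance, on $2\to1$, condition (ii) for $X$ gives $V(u')\geq c+x\cdot(u'-e)$. Condition (i) for $X'$ gives $c'\geq V'(e)\geq V'(u')+x\cdot(e-u')$. Adding yields $\varphi(u')\geq\delta$. Equality would make $x$ the gradient of $V$ at $u'$, so that $X'(s')=X(s')$, which is excluded on $D$. The entry $3\to1$ is obtained in the same way with $(0,0)$ in place of $(e,c)$, and so is $3\to2$, with $W$ in place of $V$. The entries $1\to2$, $1\to3$ and $2\to3$ follow by exchanging the roles of $(X,s)$ and $(X',s')$. The diagonal entries follow from the case $\ell'=\ell$ in the proof of Lemma~\ref{lem:ex}.

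Call a set $\Sigma\subset S_i$ \emph{absorbing} if $s\in\Sigma$ implies $s'\in\Sigma$ almost surely. For such a set the two events coincide almost surely, since they have equal probability. The strict inequality on the diagonal then forces $\PP(\Sigma\cap D)=0$. We apply this repeatedly.

The set $S_1\cap\{\varphi(U)\geq\delta\}$ is absorbing, so $2\to1$ never occurs. Then $S_2\cap\{\psi(U)\geq0\}$ is absorbing, so $3\to2$ never occurs, and $X=X'$ almost surely on that set. Thus the positive part $\psi^+$ has zero gradient almost everywhere in $\Omega_2$. Since $e$ is a corner of $\Omega_2$, we get $\psi^+=\delta$ throughout $\Omega_2$. If $\delta>0$, it follows that $S_2\cap D$ is null.

Whether $\delta>0$ or $\delta=0$, the set $S_1\cap\{\varphi(U)\geq0\}$ is therefore absorbing, so $3\to1$ never occurs. Hence $S_3$ is absorbing, then so is $S_2$, and finally so is $S_1$. This shows that $\PP(D)=0$, a contradiction.

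\emph{Continuity.} Let $X\in\C^*$ with $|X|\leq M$. Replace $V,W,Z$ by their largest convex $M$-Lipschitz minorants. A function is unchanged at each point where it has a subgradient of norm at most $M$, and it keeps such subgradients. So all the conditions are preserved. We may take $Z(0)=0$. The value $V(0)$ is bounded above by $0$, and bounded below in terms of $M$ by (iii). Along a subsequence of any uniformly bounded sequence in $\C^*$, the functions therefore converge locally uniformly and their gradients converge almost everywhere. The limit belongs to $\C^*$. With uniqueness, this gives Axiom~\ref{ax:cont}.

\emph{Universality.} Let $\nu$ be supported in the centered disc of radius $M$, and let $c\in[-M,M]$. Consider the problem of assigning $\nu$ so as to maximize total surplus, where a state in $S_1$ obtains $U\cdot x$, and $S_2\cup S_3$ is a single type with surplus $(e\cdot x-c)^+$. Let $\nu_c$ be the measure, of mass $2/3$, assigned to this type. Kantorovich duality \cite[Chapters 1 and 2]{Villani} gives a continuous price $p$ on $\supp\nu$, which we normalize so that
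\[
p(x)\geq(e\cdot x-c)^+,\quad\text{with equality on }\supp\nu_c .
\]
Every optimal plan assigns $\nabla V(U)$ on $S_1$, where $V(u)=\max_{x\in\supp\nu}[u\cdot x-p(x)]$. So $\nu_c$ is unique and, by compactness, weakly continuous in $c$. Note that $V(0)\leq0$ and $V(e)\leq c$.

Next let $\sigma$ be the sum of the uniform measure of mass $1/3$ on $\Omega_2$ and a mass $1/3$ at $0$. Consider the $M$-Lipschitz convex functions $W$, with $W(0)=0$, such that some coupling of $\sigma$ and $\nu_c$ is carried by the graph of $\partial W$. They are the minimizers, in this class, of the dual functional $\int W\,d\sigma+\int W^*\,d\nu_c$, where $W^*$ is the convex conjugate. So they form a non-empty compact convex set. Their values at $e$ form a compact interval $J(c)\subset[-M,M]$. The graph of $J$ is closed, because couplings and functions have convergent subsequences. By Kakutani's theorem, we can choose $c$ and $W$ with $W(e)=c$.

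Define $X=\nabla V(U)$ on $S_1$ and $X=\nabla W(U)$ on $S_2$. On $S_3$, let $X=\nabla Z(U)$ be the Brenier map onto the remaining part of $\nu_c$, which lies in $\partial W(0)$. Then $X$ has distribution $\nu$, and it remains to check the inequalities in (ii) and (iii).

On $S_3$ we have $e\cdot X\leq W(e)=c$. So $p(X)=0$, and $V(u)\geq X\cdot u$ for all $u$. If $x\in\supp\nu_c$ and $e\cdot x\geq c$, then $p(x)=e\cdot x-c$, so
\begin{equation}\label{eq:ii}
V(u)\geq c+x\cdot(u-e)\qquad\text{for all }u .
\end{equation}
Finally, let $x=\nabla W(v)$ with $v\in\Omega_2$ and $e\cdot x<c$. Taking a limit of values $\nabla W(v_j)\in\supp\nu_c$ with $v_j\to e$, we find $y\in\partial W(e)\cap\supp\nu_c$. Then $e\cdot y\geq W(e)-W(0)=c$, so $y$ satisfies (\ref{eq:ii}), and $x_1<y_1$. Monotonicity gives $(v-e)\cdot(x-y)\geq0$. The first coordinate of $v-e$ is positive and the second is negative, so $x_2<y_2$. For $u\in\Omega_1$, both coordinates of $u-e$ are positive. Hence $V(u)\geq c+y\cdot(u-e)\geq c+x\cdot(u-e)$, as required.

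\emph{No reference.} We have shown that $\C^*$ is a comonotonic system. By (\ref{eq:three}) and uniqueness in Proposition~\ref{prop:dir}, for a.e.\ $s\in S_1$ the field $n(s,\cdot)$ has two distinct atoms, namely the directions of $U(s)-e$ and of $U(s)$. For a regular reference this is impossible, by (\ref{eq:oneatom}). \hfill$\square$

\subsection{Proof of Corollary~\ref{cor:dual}}

A functional of the stated form is affine on $\C$, so independence holds. Conversely, assume independence. Constants belong to $\C$, and $X\sim\gamma(X)e$. Applying independence twice gives, for $X,Y\in\C$,
\[
\alpha X+(1-\alpha)Y\sim\big(\alpha\gamma(X)+(1-\alpha)\gamma(Y)\big)e .
\]
So $\gamma$ is affine on the convex cone $\C$, with $\gamma(0)=0$. The map $X-Y\mapsto\gamma(X)-\gamma(Y)$ is then a well defined linear form on $\C-\C$, and it is bounded for the $L^2$ norm. By the Riesz theorem, it is represented by an element of the closure of $\C-\C$, which is a function of $(\tau,U)$. Law invariance gives $\gamma(X)=\gamma(Q_X)$, and the last statement follows from Theorem~\ref{thm:GH}. \hfill$\square$

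\begin{thebibliography}{99}
\bibitem{AA} G. Alberti and L. Ambrosio, A geometrical approach to monotone functions in $\R^n$, \emph{Math. Z.} 230 (1999), 259--316.
\bibitem{ABHM} I. Ashlagi, M. Braverman, A. Hassidim and D. Monderer, Monotonicity and implementability, \emph{Econometrica} 78 (2010), 1749--1772.
\bibitem{BK} V. Bogachev and A. Kolesnikov, Mass transport generated by a flow of Gauss maps, \emph{J. Funct. Anal.} 256 (2009), 940--957.
\bibitem{Brenier} Y. Brenier, Polar factorization and monotone rearrangement of vector-valued functions, \emph{Comm. Pure Appl. Math.} 44 (1991), 375--417.
\bibitem{CCG} G. Carlier, V. Chernozhukov and A. Galichon, Vector quantile regression: an optimal transport approach, \emph{Ann. Statist.} 44 (2016), 1165--1192.
\bibitem{CDG} G. Carlier, R.-A. Dana and A. Galichon, Pareto efficiency for the concave order and multivariate comonotonicity, \emph{J. Econom. Theory} 147 (2012), 207--229.
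\bibitem{CGHH} V. Chernozhukov, A. Galichon, M. Hallin and M. Henry, Monge--Kantorovich depth, quantiles, ranks and signs, \emph{Ann. Statist.} 45 (2017), 223--256.
\bibitem{DF} H. Debrunner and P. Flor, Ein Erweiterungssatz f\"ur monotone Mengen, \emph{Arch. Math.} 15 (1964), 445--447.
\bibitem{DG} G. Demange and D. Gale, The strategy structure of two-sided matching markets, \emph{Econometrica} 53 (1985), 873--888.
\bibitem{EGH} I. Ekeland, A. Galichon and M. Henry, Comonotonic measures of multivariate risks, \emph{Math. Finance} 22 (2012), 109--132.
\bibitem{GH} A. Galichon and M. Henry, Dual theory of choice with multivariate risks, \emph{J. Econom. Theory} 147 (2012), 1501--1516.
\bibitem{Gigli} N. Gigli, On the inverse implication of Brenier--McCann theorems and the structure of $(\mathcal P_2(M),W_2)$, \emph{Methods Appl. Anal.} 18 (2011), 127--158.
\bibitem{GS} I. Gilboa and D. Schmeidler, Inductive inference: an axiomatic approach, \emph{Econometrica} 71 (2003), 1--26.
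\bibitem{Hallin} M. Hallin, Quantiles for multivariate distribution: a short survey of population concepts, arXiv:2609.07271 (2026).
\bibitem{HBCM} M. Hallin, E. del Barrio, J. Cuesta-Albertos and C. Matr\'an, Distribution and quantile functions, ranks and signs in dimension $d$: a measure transportation approach, \emph{Ann. Statist.} 49 (2021), 1139--1165.
\bibitem{KL} A. Kushnir and L. Lokutsievskiy, When is a monotone function cyclically monotone?, \emph{Theoret. Econ.} 16 (2021), 853--879.
\bibitem{McCann} R. McCann, Existence and uniqueness of monotone measure-preserving maps, \emph{Duke Math. J.} 80 (1995), 309--323.
\bibitem{Mignot} F. Mignot, Contr\^ole dans les in\'equations variationnelles elliptiques, \emph{J. Funct. Anal.} 22 (1976), 130--185.
\bibitem{PS} G. Puccetti and M. Scarsini, Multivariate comonotonicity, \emph{J. Multivariate Anal.} 101 (2010), 291--304.
\bibitem{Rock} R. T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.
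\bibitem{SY} M. Saks and L. Yu, Weak monotonicity suffices for truthfulness on convex domains, \emph{Proc. 6th ACM Conference on Electronic Commerce} (2005), 286--293.
\bibitem{Villani} C. Villani, \emph{Topics in Optimal Transportation}, American Mathematical Society, 2003.
\bibitem{Yaari} M. Yaari, The dual theory of choice under risk, \emph{Econometrica} 55 (1987), 95--115.
\end{thebibliography}

\end{document}
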